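\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}\sigma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Serrin's problem in convex cones]{Serrin's problem in convex cones\\ via a divergence-free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Pacella and Tralli: a sector-like domain in a convex cone of $\RN$, $N\geq2$, in which the partially overdetermined torsion problem has a solution $u$ is a spherical sector. We replace the $P$-function by $\la x+NDu,Du\ra$. Since $x+NDu$ is divergence free, no Pohozaev identity is needed and no integral has to be evaluated. The proof does not use the original assumption $u\in W^{2,2}$.
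\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix $N\geq2$ and a connected open subset $\omega$ of the unit sphere of $\RN$. They determine the open cone
$$\Sigma=\{tx\,:\,x\in\omega,\ t>0\},$$
whose vertex is the origin $O$. We always suppose that $\de\Sigma\smallsetminus\{O\}$ is smooth. For a bounded domain $\Om\subset\Sigma$ we write
$$\Gamma=\de\Om\cap\Sigma,\qquad \Gamma_1=\de\Om\smallsetminus\overline\Gamma .$$
As in \cite{PT}, $\Om$ is called \emph{sector-like} when $\Gamma$ and $\Gamma_1$ have positive $(N-1)$-dimensional measure, $\Gamma$ is a smooth hypersurface, and $\de\Gamma=\de\Gamma_1$ is a smooth $(N-2)$-dimensional manifold contained in $\de\Sigma\smallsetminus\{O\}$. Denoting by $\nu$ the outer unit normal, and given $c>0$, we are interested in the problem
\begin{equation}\label{pb}
\begin{cases}
-\Delta u=1 & \text{in }\Om,\\
u=0,\quad \de_\nu u=-c & \text{on }\Gamma,\\
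\de_\nu u=0 & \text{on }\Gamma_1\smallsetminus\{O\}.
\end{cases}
\end{equation}
A \emph{classical solution} is one which is $C^2$ in $\Om$ and $C^1$ up to $\Gamma\cup(\Gamma_1\smallsetminus\{O\})$. The purpose of this note is to give a simple proof of the following result.

\begin{theorem}\label{main}
Let $\Sigma$ be convex and let $\Om\subset\Sigma$ be sector-like. Suppose that \eqref{pb} has a classical solution $u\in W^{1,\infty}(\Om)$, and put $R=Nc$. Then there is $p_0\in\RN$ such that
$$\Om=\Sigma\cap B_R(p_0)\qquad\text{and}\qquad u(x)=\frac{R^2-|x-p_0|^2}{2N}.$$
Furthermore, either
\begin{itemize}
\item[(i)] $p_0=O$, or
\item[(ii)] $p_0\in\de\Sigma$ and $\Gamma$ is a half-sphere resting on a flat part of $\de\Sigma$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{PT}, where it is also required that $u\in W^{2,2}(\Om)$. It is the analogue for cones of Serrin's theorem \cite{Ser}, and it is false for general nonconvex cones \cite{IPW}.

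We briefly review the earlier proofs. Pacella and Tralli gave two, modelled on those of Brandolini, Nitsch, Salani and Trombetti \cite{BNST} and of Weinberger \cite{We}; see \cite{CR} for extensions to other operators and to space forms. The shortest proof we know of is due to Poggesi \cite{Po} (see also \cite{PPR}). It follows the scheme of Payne and Schaefer \cite{PS} and of Magnanini and Poggesi \cite{MP}, which starts from Green's formula
\begin{equation}\label{green}
\int_\Om u\,\Delta f\dx=-\int_\Om f\dx+c\int_\Gamma f\ds+\int_{\Gamma_1}u\,\de_\nu f\ds .
\end{equation}
There $f$ is Weinberger's subharmonic function $P=|Du|^2+\frac2Nu$. The first two terms on the right are then nonzero, and the work consists in evaluating them and finding that they cancel. This takes the Rellich--Pohozaev identity, the energy identity $\int_\Om|Du|^2=\int_\Om u$, and the relation $c|\Gamma|=|\Om|$.

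Our observation is that a different $f$ makes these three steps unnecessary. We take
\begin{equation}\label{Yf}
Y=x+NDu,\qquad f=\la Y,Du\ra .
\end{equation}
The field $Y$ is divergence free and tangent to the cone, and $f$ is subharmonic. We have $f=\dv(uY)$ in $\Om$ and $f=-c\la Y,\nu\ra$ on $\Gamma$, so that \emph{each} of the two terms vanishes by the divergence theorem. Convexity makes the last term of \eqref{green} nonpositive. Hence $\Delta f=0$, which means that $Y$ is constant, and this constant is the center $p_0$.

Let us indicate what we owe to previous work. The use of $u$ as a weight goes back to \cite{PS}, and the way convexity enters is that of \cite{PT}. The integral that we show to vanish is the same as in \cite{PS,MP,Po}; the novelty lies in how one gets there. Up to normalization, $Y$ is the gradient of the harmonic function $h$ of \cite{MP}, and for $N=2$ it is the deformation applied to vortex patches in \cite{GPSY}. Closest to our computation is \cite[Theorem 3.1]{MMP}, where, for smooth domains and with no cone, the steps of \cite{MP} are merged into the divergence of a six-term field, checked by direct differentiation. With \eqref{Yf} three terms suffice, and the check takes one line. We have not found the function $f$ in the literature.

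The edge $\de\Gamma$ and the vertex are handled by one cut-off lemma, which also gives $u>0$ and does not need $W^{2,2}$ regularity. We regard this last point as a saving in the proof, since it is remarked in \cite{PPR} that, in the setting of that paper, such regularity can be recovered from the overdetermined condition by other means.

Section \ref{prel} contains the cut-off lemma and an elementary lemma locating $p_0$. Theorem \ref{main} is proved in Section \ref{over}.

\section{Preliminaries}\label{prel}

From now on $\Sigma$ is convex and $\Om$ is sector-like. For a matrix $A$ we write $\|A\|^2=\tr(A^{T}A)$. At a point $x\in\de\Sigma\smallsetminus\{O\}$ the tangent hyperplane is the only supporting hyperplane of $\Sigma$, and it passes through $O$. Thus
\begin{equation}\label{support}
\la x,\nu_x\ra=0\qquad\text{and}\qquad\la y,\nu_x\ra<0\quad\text{for all }y\in\Sigma .
\end{equation}
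The second fundamental form $h(\tau,\tau')=\la\nabla_\tau\nu,\tau'\ra$ of $\de\Sigma$ is nonnegative by convexity, and $h(x,\cdot)=0$ because $\nu$ is constant along rays.

We set $S=\de\Gamma\cup\{O\}$, so that $\de\Om\smallsetminus S=\Gamma\cup(\Gamma_1\smallsetminus\{O\})$ is smooth. The only fact we borrow from elliptic theory is local regularity: a solution of $-\Delta u=1$ which is $C^1$ up to a smooth open piece of the boundary, and satisfies there $u=0$ or $\de_\nu u=0$, is smooth in the interior and up to that piece (see \cite[Sections 6.4 and 6.7]{GT}). Classical solutions of \eqref{pb} therefore belong to $C^\infty(\overline\Om\smallsetminus S)$.

The next lemma takes the place of \cite[Lemmas 2.1 and 2.2]{PT}. Its proof is a standard Caccioppoli-type argument.

\begin{lemma}\label{cutoff}
Let $F\in C^1(\overline\Om\smallsetminus S;\RN)$ satisfy, for some constant $K$,
$$\dv F\geq0\ \text{ and }\ |F|^2\leq K(1+\dv F)\ \text{ in }\Om,\qquad \la F,\nu\ra\leq0\ \text{ on }\de\Om\smallsetminus S.$$
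Then $\dv F\equiv0$ in $\Om$.
\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,S)$ and, for $0<\e<1$, put
$$T_\e=\Om\cap\{d<2\e\},\qquad\eta_\e=\min\{1,(d/\e-1)^+\},\qquad I_\e=\int_\Om\eta_\e^2\dv F\dx .$$
Below, $C$ denotes constants independent of $\e$. Since $S$ consists of a point and a compact $(N-2)$-dimensional manifold, $|T_\e|\leq C\e^2$, and so $\int_\Om|D\eta_\e|^2\leq C$. The Lipschitz field $\eta_\e^2F$ vanishes near $S$, and the divergence theorem gives
$$0\leq I_\e\leq-2\int_{T_\e}\eta_\e\la F,D\eta_\e\ra\dx .$$
By the Cauchy--Schwarz inequality and the bound on $|F|^2$,
\begin{equation}\label{cacc}
I_\e^2\leq C\int_{T_\e}\eta_\e^2\,(1+\dv F)\dx .
\end{equation}
In particular $I_\e^2\leq C(|\Om|+I_\e)$, so $I_\e$ is bounded. By monotone convergence, $I_\e\to\int_\Om\dv F<\infty$ as $\e\to0$. Since $\dv F$ is integrable and $|T_\e|\to0$, the right-hand side of \eqref{cacc} tends to zero. Hence $\int_\Om\dv F=0$.
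\end{proof}

\begin{corollary}\label{positive}
A classical solution $u\in W^{1,\infty}(\Om)$ of \eqref{pb} is positive in $\Om$.
\end{corollary}

\begin{proof}
Let $u^-=\max\{-u,0\}$. The field $-(u^-)^2Du$ is bounded and $C^1$, its normal component vanishes on $\de\Om\smallsetminus S$, and its divergence is $2u^-|Du|^2+(u^-)^2\geq0$. Lemma \ref{cutoff} gives $u\geq0$. A zero of $u$ in $\Om$ would then be a minimum point, contradicting $\Delta u=-1$.
\end{proof}

The last lemma corresponds to \cite[Lemma 2.4]{PT}, which is based on \cite[Lemma 4.10]{RR}. As in those papers we use supporting hyperplanes, but we reach $p_0\in\de\Sigma$ more directly.

\begin{lemma}\label{center}
Suppose that $\Om=\Sigma\cap B$, where $B$ is an open ball with center $p_0\neq O$, and that $\la p_0,\nu\ra=0$ on $\Gamma_1\smallsetminus\{O\}$. Then alternative {\rm(ii)} of Theorem \ref{main} holds.
\end{lemma}

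\begin{proof}
Note that $\Gamma\subset\de B$ and $\de\Sigma\cap B\subset\Gamma_1$. As $\Gamma_1\smallsetminus\{O\}$ is not empty, \eqref{support} shows that $p_0\notin\Sigma$. Choose $y\in\Om$ outside the line through $O$ and $p_0$. The segment from $p_0$ to $y$ lies in $B$, avoids $O$ and meets $\de\Sigma$, so it contains a point $x=(1-t)p_0+ty$ of $\Gamma_1\smallsetminus\{O\}$. Then $0=\la x,\nu_x\ra=t\la y,\nu_x\ra$, and \eqref{support} forces $t=0$. Thus $p_0\in\de\Sigma$.

Let $\Pi$ be the tangent hyperplane to $\de\Sigma$ at $p_0$. For every $x\in\Gamma_1\smallsetminus\{O\}$ the supporting hyperplane $\nu_x^\perp$ contains $p_0$, so it equals $\Pi$. Hence $\overline{\Gamma}_1\subset\Pi$ and $\de\Om=\Gamma\cup\overline\Gamma_1\subset\de B\cup\Pi$. One of the two open half-balls cut out by $\Pi$ contains $\Om$. It is connected and does not meet $\de\Om$, so it coincides with $\Om$. Since $\Sigma\cap\Pi=\emptyset$, we conclude that $\Gamma=\de\Om\smallsetminus\Pi$ is a half-sphere and that the disc $\overline B\cap\Pi=\overline\Gamma_1$ lies in $\de\Sigma$.
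\end{proof}

\section{The overdetermined problem in a convex cone}\label{over}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ and $f$ be as in \eqref{Yf}. Since $\Delta u=-1$, the components of $Y$ and of $Du$ are harmonic, and $DY=\mathbb{I}_N+ND^2u$ has trace $\dv Y=0$. Therefore
$$\Delta f=2\tr(DY\,D^2u)=\frac2N\tr\big(DY\,(DY-\mathbb I_N)\big)=\frac2N\|DY\|^2 .$$
We shall apply Lemma \ref{cutoff} to
$$F=u\,Df-f\,Du+(c^2-u)\,Y .$$
Using $\dv Y=0$ and Corollary \ref{positive}, we find
\begin{equation}\label{divF}
\dv F=u\,\Delta f+f-\la Du,Y\ra=\frac2N\,u\,\|DY\|^2\geq0 .
\end{equation}
The quantities $u$, $Du$, $Y$ and $f$ are bounded, and
\begin{equation}\label{Df}
Df=Du+D^2u\,(x+2NDu).
\end{equation}
Thus $|F|\leq C(1+u\|DY\|)$, which gives $|F|^2\leq K(1+\dv F)$ because $u$ is bounded.

On $\Gamma$ we have $u=0$ and $Du=-c\nu$. Hence $f=-c\la Y,\nu\ra$ and
$$\la F,\nu\ra=cf+c^2\la Y,\nu\ra=0 .$$
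On $\Gamma_1\smallsetminus\{O\}$ the vectors $x$, $Du$ and $Y$ are tangent to $\de\Sigma$. Differentiating $\la Du,\nu\ra=0$ along a tangent vector $\tau$ yields $\la D^2u\,\tau,\nu\ra=-h(\tau,Du)$. So, by \eqref{Df},
$$\la F,\nu\ra=u\,\de_\nu f=-u\,h(x+2NDu,Du)=-2N\,u\,h(Du,Du)\leq0 .$$

Lemma \ref{cutoff} now gives $\dv F\equiv0$. Since $u>0$ and $\Om$ is connected, \eqref{divF} shows that $Y$ is a constant vector $p_0$, that is, $NDu=p_0-x$. On $\Gamma$ we have $|Du|=c$ and $u=0$, whence $\Gamma\subset\de B_R(p_0)$ and
$$u(x)=\frac{R^2-|x-p_0|^2}{2N}.$$
As $u>0$, the domain $\Om$ is contained in $\Sigma\cap B_R(p_0)$. This set is convex and does not meet $\de\Om$, so it equals $\Om$. Finally, $\la p_0,\nu\ra=\la Y,\nu\ra=0$ on $\Gamma_1\smallsetminus\{O\}$, and Lemma \ref{center} gives (ii) whenever (i) fails.
\end{proof}

\begin{remark}
We have $f=NP+(\la x,Du\ra-2u)$, and the second summand is the harmonic function from which the Pohozaev identity is obtained in Weinberger's method. Thus $f$ combines two auxiliary functions that the classical argument treats separately. For a smooth bounded domain with no cone, the term $\Gamma_1$ and the set $S$ are absent, and Serrin's theorem follows from \eqref{divF} and the fact that $F$ is tangent to $\de\Om$.
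\end{remark}

\end{document}
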